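\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\ve}[1]{{\mathbf #1}}
\newcommand{\bphi}{{\boldsymbol\phi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Convergence of the Hermite-type eigenvectors of the discrete Fourier transform: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuznetsov constructed an explicit orthonormal eigenbasis of the discrete Fourier transform and showed that its first eight vectors converge to Hermite functions. Kuznetsov and Kwa\'snicki extended this to every vector, up to sign, with error $O(N^{-1+\delta})$ in dimension $N$. We give a short, self-contained proof of both results, which also determines the signs and gives the error $O(N^{-1})$. We obtain the same basis by orthonormalizing a different sequence, defined by a single formula. This sequence stays linearly independent in the limit, so convergence follows from the continuity of the Gram--Schmidt process.
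\end{abstract}

\section{Introduction}

Fractional powers of the Fourier transform $\hat h(y)=(2\pi)^{-1/2}\int_{\R}e^{-\ii xy}h(x)\,\dd x$ are usually defined through the Hermite functions
\[
\psi_n(x)=(-1)^n(\sqrt{\pi}\,2^n n!)^{-1/2}e^{x^2/2}\frac{\dd^n}{\dd x^n}e^{-x^2},\qquad n\ge 0,
\]
which satisfy $\hat\psi_n=(-\ii)^n\psi_n$. We will need only two of their properties: they are orthonormal in $L_2(\R)$, and $e^{x^2/2}\psi_n(x)$ is a polynomial of degree $n$ with positive leading coefficient. The discrete Fourier transform (DFT) is the unitary map
\begin{equation}\label{def_F}
(\F\ve a)(l)=\frac1{\sqrt N}\sum_{k\in I_N}e^{-2\pi\ii kl/N}a(k),\qquad l\in I_N:=\Z\cap(-N/2,N/2].
\end{equation}
To define its fractional powers in the same way, one looks for an orthonormal eigenbasis that resembles the Hermite functions when $N$ is large.

Several eigenbases have been proposed. Those of McClellan and Parks \cite{MP} and of Mehta \cite{Mehta} are given by formulas but lack orthogonality. Those of Dickinson and Steiglitz \cite{DS} and of Gr\"unbaum \cite{Grunbaum} are orthogonal but require diagonalizing a matrix. Starting from two eigenvectors found by Kong \cite{Kong}, Kuznetsov \cite{Kuz} wrote down a basis of each eigenspace and orthonormalized it. His main result \cite[Theorem 3]{Kuz} says that, for $N\equiv1\pmod 4$, this produces an orthonormal eigenbasis $\{\bphi_n\}$, and that after rescaling $\bphi_n$ converges uniformly to $\psi_n$ for $n\le7$. He conjectured the same for every $n$. Kuznetsov and Kwa\'snicki \cite[Theorem 1.7]{KK} proved convergence for all $n$ and all residues of $N$, for a suitable choice of signs, with Euclidean error $O(N^{-1+\delta})$ for any $\delta>0$.

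Both papers build the basis from four families of vectors, one for each eigenvalue, after computing the exact DFT of certain discrete Gaussians. These families degenerate as $N\to\infty$. For example, every fixed member of the first family tends, after normalization, to the same Gaussian, so that $\psi_4,\psi_8,\dots$ appear only after cancellations. In \cite{Kuz} these cancellations are computed separately for each $n$.

We avoid the degeneration altogether. The basis depends only on the eigenvalue of each starting vector and on the position and sign of its last nonzero entry. We are therefore free to start from $\ve g_n+\ii^n\F\ve g_n$, where $\ve g_n$ is a discrete version of $x^ne^{-x^2/2}$. These vectors tend to $(2x^n+\cdots)e^{-x^2/2}$, and orthonormalizing the latter functions gives exactly $\psi_0,\psi_1,\dots$. The argument uses no higher-order expansions and no induction on $n$. It treats the four eigenspaces at once and needs no separate discussion of signs. Exact transforms of discrete Gaussians enter only at the very end, to match our basis with the formulas of \cite{Kuz}.

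Several ingredients are borrowed. Eigenvectors of the form $\ve a+\ii^n\F\ve a$ go back to \cite{MP}, and Pei, Yeh and Tseng \cite{PYT} projected sampled Hermite functions onto the eigenspaces before orthonormalizing. The product in \eqref{def_g} below is the discrete Gaussian of \cite{Kong,Kuz}, written as in \cite{KK}. Its multiples by trigonometric monomials were studied by Casper and Yakimov \cite{CY}. The use of supports in the proof of Theorem \ref{thm_general}(i) follows \cite{Kuz,KK}, the counting of zeros in Lemma \ref{lem_exact} follows \cite{Kong,KK}, and Poisson summation underlies \cite{Mehta}. Our contribution is the starting sequence \eqref{def_g} and the proof it makes possible. The comparison with \cite{KK} rests on Sections 1 and 2 of that paper. We have not examined its Section 3, and we claim no novelty for the routine estimates in Lemmas \ref{lem_gauss} and \ref{lem_poisson}, which may have counterparts there.

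Section \ref{sec_results} contains the statements for odd $N$, and Section \ref{sec_proofs} their proofs. The small changes needed for even $N$ are given in the Appendix.

\section{Results}\label{sec_results}

Until the Appendix, $N\ge3$ is odd. Vectors are written in bold, indexed by $I_N$, and identified with $N$-periodic sequences. We write $\ve a\cdot\ve b$ for the dot product and $\|\ve a\|$ for the Euclidean norm. We set $\epsilon:=\sqrt{2\pi/N}$, and for a function $h$ on $\R$ we denote by $[h]$ the vector of its samples,
\[
[h](k):=\epsilon^{1/2}h(\epsilon k),\qquad k\in I_N.
\]
The Gram--Schmidt process always includes division by the norm.

We will use two elementary properties of the DFT.
\begin{itemize}
\item[(F1)] If $\ve a$ is real and $a(-k)=(-1)^na(k)$, then $\ve b=\ve a+\ii^n\F\ve a$ is real and $\F\ve b=(-\ii)^n\ve b$. Indeed, $\ii^n\F\ve a$ is real and has the same parity as $\ve a$, and $\F^2\ve a=(-1)^n\ve a$.
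\item[(F2)] If $a(k)=\sum_{|l|\le d}c_le^{2\pi\ii kl/N}$ with $d<N/2$, then $(\F\ve a)(l)=\sqrt N c_l$ for $|l|\le d$, and the other entries of $\F\ve a$ vanish. We call such an $\ve a$ a \emph{trigonometric polynomial} of degree at most $d$, with \emph{top coefficient} $c_d$.
\end{itemize}

\begin{definition}\label{def_adm}
Let $d_n:=\lceil (N+n-1)/4\rceil$. A sequence $\{\ve a_n\}_{0\le n\le N-1}$ in $\R^N$ is \emph{admissible} if, for every $n$,
\[
\F\ve a_n=(-\ii)^n\ve a_n,\qquad a_n(d_n)>0,\qquad a_n(k)=0\ \text{ for $k\in I_N$ with }|k|>d_n.
\]
\end{definition}

Note that $1\le d_n<N/2$. Put $t_k:=(2/\epsilon)\sin(\pi k/N)$ and $r_n:=4d_n-(N+n-1)\in\{0,1,2,3\}$. Our starting sequence $\{\ve f_n\}_{0\le n\le N-1}$ is defined by
\begin{equation}\label{def_g}
g_n(k):=\epsilon^{1/2}\,t_k^n\,\cos^{r_n}(\pi k/N)\prod_{d_n<j<N/2}\Big(1-\frac{t_k^2}{t_j^2}\Big),
\qquad \ve f_n:=\ve g_n+\ii^n\F\ve g_n .
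\end{equation}
Empty products and zeroth powers are equal to one.

\begin{theorem}\label{thm_general}
${}$
\begin{itemize}
\item[(i)] Every admissible sequence is a basis of $\R^N$. The Gram--Schmidt process turns all admissible sequences into the same orthonormal basis $\{\ve q_n\}$, which is itself admissible.
\item[(ii)] The sequence $\{\ve f_n\}$ is admissible.
\item[(iii)] For every fixed $n\ge0$ we have $\|\ve q_n-[\psi_n]\|=O(N^{-1})$ as $N\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem_KK}
By \cite[Theorem 1.3]{KK}, there is, up to signs, only one real orthonormal eigenbasis $\{\ve T_n\}_{0\le n<N}$ of the DFT such that $\F\ve T_n=(-\ii)^n\ve T_n$ for $n<N-1$ and each $\ve T_n$ vanishes for $|k|>\lfloor(N+n+2)/4\rfloor$. This bound equals $d_n$, so $\ve q_n=\pm\ve T_n$. Thus Theorem \ref{thm_general} and the Appendix recover the convergence theorem of \cite{KK} with $\delta=0$. We do not use this remark in the proofs.
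\end{remark}

\subsection{The case $N=4L+1$}

Let $N=4L+1$ with $L\ge1$, so that $d_n=L+\lceil n/4\rceil$. We recall the construction of \cite{Kuz}. Let $S(k):=\prod_{j=1}^k2\sin(\pi j/N)$ for $k\ge0$.\footnote{Thus $S(0)=1$. The value $S(0)=0$ printed in the preprint of \cite{Kuz} is a misprint, as the identity $S(0)S(N-1)=N$ used there shows.} For $|m|\le L$ and $k\in I_N$ set
\[
u_m(k):=S(3L+m+k)S(3L+m-k),\qquad v_m(k):=\sin(2\pi k/N)\,u_m(k).
\]

\begin{definition}\label{def_phi}
Consider the four families
\begin{align*}
\ve w_m&:=\ve u_m+N^{-1/2}S(2L+2m)\,\ve u_{-m}, && 0\le m\le L,\\
\ve x_m&:=\ve v_m+N^{-1/2}S(2L+2m+1)\,\ve v_{-m-1}, && 0\le m<L,\\
\ve y_m&:=-\ve u_{m+1}+N^{-1/2}S(2L+2m+2)\,\ve u_{-m-1}, && 0\le m<L,\\
\ve z_m&:=-\ve v_m+N^{-1/2}S(2L+2m+1)\,\ve v_{-m-1}, && 0\le m<L.
\end{align*}
Applying the Gram--Schmidt process to each family gives $\{\bphi_{4m}\}$, $\{\bphi_{4m+1}\}$, $\{\bphi_{4m+2}\}$ and $\{\bphi_{4m+3}\}$, respectively.
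\end{definition}

The next statement contains both Theorem 3 and Conjecture 1 of \cite{Kuz}.

\begin{theorem}\label{thm_main}
Let $N=4L+1$.
\begin{itemize}
\item[(i)] The sequence $\{\bphi_n\}_{0\le n\le N-1}$ is an orthonormal basis of $\R^N$, and $\F\bphi_n=(-\ii)^n\bphi_n$ for each $n$.
\item[(ii)] For every fixed $n\ge0$ we have $\|\bphi_n-[\psi_n]\|=O(N^{-1})$ as $N\to\infty$. In particular,
\[
\max_{|k|\le 2L}\big|\epsilon^{-1/2}\phi_n(k)-\psi_n(\epsilon k)\big|=O(N^{-3/4}).
\]
\end{itemize}
\end{theorem}

\section{Proofs}\label{sec_proofs}

\noindent{\bf Proof of Theorem \ref{thm_general}(i):}
Let $\{\ve a_n\}$ be admissible. Since $\F$ is unitary, vectors whose indices differ modulo $4$ are orthogonal. Now consider a combination $\sum c_m\ve a_m$ over a single residue class, and let $c_p$ be its last nonzero coefficient. Since $d_{m+4}=d_m+1$, the last nonzero entry of this combination is at $k=d_p$ and has the sign of $c_p$. In particular the combination is not zero, so $\{\ve a_n\}$ is a basis.

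Let $\{\ve b_n\}$ also be admissible, and expand $\ve b_n=\sum c_m\ve a_m$. Only indices $m\equiv n\pmod4$ occur, and the last nonzero entry of $\ve b_n$ shows that $p=n$ and $c_n>0$. So the two bases are related by a triangular matrix with positive diagonal, and they have the same orthonormalization $\{\ve q_n\}$. By orthogonality, the Gram--Schmidt process acts on each residue class separately. Hence $\ve q_n$ is a positive multiple of $\ve a_n$ plus a combination of $\ve a_{n-4},\ve a_{n-8},\dots$, and $\{\ve q_n\}$ is admissible.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm_general}(ii):}
By \eqref{def_g}, the vector $\ve g_n$ is real, satisfies $g_n(-k)=(-1)^ng_n(k)$, vanishes for $|k|>d_n$, and is positive at $k=d_n$. In view of (F1), it remains to check the last two properties for $\ii^n\F\ve g_n$. With $\zeta=e^{\pi\ii k/N}$, the factors in \eqref{def_g} are
\[
t_k=-\ii\,\frac{\zeta-\zeta^{-1}}{\epsilon},\qquad
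\cos\frac{\pi k}{N}=\frac{\zeta+\zeta^{-1}}2,\qquad
1-\frac{t_k^2}{t_j^2}=1+\frac{(\zeta-\zeta^{-1})^2}{\epsilon^2t_j^2}.
\]
There are $(N-1)/2-d_n$ factors of the third kind, so the degrees in $\zeta$ add up to
\begin{equation}\label{degree}
n+r_n+(N-1-2d_n)=2d_n,
\end{equation}
and only even powers of $\zeta$ occur in the product. Thus $\ve g_n$ is a trigonometric polynomial of degree $d_n$ whose top coefficient is a positive multiple of $(-\ii)^n$. By (F2), the vector $\ii^n\F\ve g_n$ vanishes for $|k|>d_n$ and is positive at $k=d_n$.
\qed

\medskip
Part (iii) requires two estimates. In what follows $n$ is fixed and $N$ is large. Implied constants may depend on $n$ and on the functions being sampled, but not on $N$, $k$ or $l$.

\begin{lemma}\label{lem_gauss}
Let $\gamma_n(x):=x^ne^{-x^2/2}$. Then $\|\ve g_n-[\gamma_n]\|=O(N^{-1})$.
\end{lemma}

\begin{proof}
Write $x=\epsilon k$. Since $\epsilon\sum_{k\in\Z}e^{-(\epsilon k)^2/5}$ is bounded, it suffices to prove that
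\begin{equation}\label{pointwise}
\epsilon^{-1/2}g_n(k)=\gamma_n(x)+O\big(N^{-1}e^{-x^2/10}\big),\qquad k\in I_N.
\end{equation}
If $|k|>d_n$, then $g_n(k)=0$ and $|k|>N/4$. Hence $x^2>\pi N/8$ and $\gamma_n(x)=O(N^{-1}x^2|\gamma_n(x)|)$, which gives \eqref{pointwise}.

Let $|k|\le d_n$. As $\pi k/N=\epsilon x/2$ lies in $[-\pi/2,\pi/2]$, we have $x^2/N=O(1)$ and
\begin{equation}\label{taylor}
|x|/2\le|t_k|\le|x|,\qquad t_k=x\big(1+O(x^2/N)\big),\qquad \cos(\pi k/N)=1+O(x^2/N).
\end{equation}
Below, $j$ runs over $d_n<j<N/2$. Since $d_n=N/4+O(1)$, a Riemann sum gives
\[
s:=\sum_j t_j^{-2}=\frac{\pi}{2N}\sum_j\frac1{\sin^2(\pi j/N)}
=\frac12\int_{\pi/4}^{\pi/2}\frac{\dd\theta}{\sin^2\theta}+O(N^{-1})=\frac12+O(N^{-1}).
\]
The numbers $\alpha_j:=t_k^2/t_j^2$ lie in $[0,1]$, so $1-\alpha_j^2\le(1-\alpha_j)e^{\alpha_j}\le1$. Multiplying these inequalities, we get
\[
1-\sum_j\alpha_j^2\le e^{st_k^2}\prod_j(1-\alpha_j)\le1.
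\]
Here $\sum_j\alpha_j^2=O(x^4/N)$, because $t_j^2\ge N/\pi$. By \eqref{taylor}, the numbers $st_k^2$ and $x^2/2$ differ by $O((1+x^4)/N)$, and both are at least $x^2/9$ for large $N$. Therefore
\[
\prod_j(1-\alpha_j)=e^{-x^2/2}+O\big(N^{-1}(1+x^4)e^{-x^2/9}\big).
\]
Multiplying by $t_k^n\cos^{r_n}(\pi k/N)=x^n(1+O(x^2/N))$ gives \eqref{pointwise}.
\end{proof}

\begin{lemma}\label{lem_poisson}
For real Schwartz functions $h$ and $\eta$ we have
\[
\|\F[h]-[\hat h]\|=O(N^{-1}),\qquad [h]\cdot[\eta]=\int_\R h(x)\eta(x)\,\dd x+O(N^{-1}).
\]
\end{lemma}

\begin{proof}
For $l\in I_N$, the Poisson summation formula reads
\[
\frac1{\sqrt N}\sum_{k\in\Z}e^{-2\pi\ii kl/N}h(\epsilon k)=\sum_{p\in\Z}\hat h\big(\epsilon(l+pN)\big).
\]
Discard the terms with $k\notin I_N$ and those with $p\ne0$. The error is at most $\sum_{|k|\ge N/2}(|h(\epsilon k)|+|\hat h(\epsilon k)|)$, which is $O(N^{-2})$ because $h$ and $\hat h$ are $O(|x|^{-6})$. This proves the first estimate. For the second, replace $h$ by $h\eta$, take $l=0$ and multiply by $\sqrt{2\pi}$.
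\end{proof}

\noindent{\bf Proof of Theorem \ref{thm_general}(iii):}
Since $\F$ is unitary, the two lemmas give $\|\ve f_m-[h_m]\|=O(N^{-1})$ for $m\le n$, where
\[
h_m(x):=\gamma_m(x)+\ii^m\hat\gamma_m(x)=x^me^{-x^2/2}+(-1)^m\frac{\dd^m}{\dd x^m}e^{-x^2/2}.
\]
The function $e^{x^2/2}h_m(x)$ is a real polynomial with leading term $2x^m$. Hence $h_0,\dots,h_n$ are linearly independent, and the Gram--Schmidt process in $L_2(\R)$ turns them into $\psi_0,\dots,\psi_n$. By (i) and (ii), it turns $\ve f_0,\dots,\ve f_n$ into $\ve q_0,\dots,\ve q_n$. Write
\[
\psi_n=\sum_{m\le n}c_mh_m,\qquad \ve q_n=\sum_{m\le n}c_m^{(N)}\ve f_m .
\]
The coefficients produced by the process are smooth functions of the Gram matrix on the open set of positive definite matrices. By Lemma \ref{lem_poisson}, the norms $\|[h_m]\|$ are bounded, and the Gram matrix of $\ve f_0,\dots,\ve f_n$ differs by $O(N^{-1})$ from that of $h_0,\dots,h_n$. The latter is positive definite and does not depend on $N$. Thus $c_m^{(N)}=c_m+O(N^{-1})$, and so $\|\ve q_n-[\psi_n]\|=O(N^{-1})$.
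\qed

\medskip
To deduce Theorem \ref{thm_main}, we only need to see that the vectors in Definition \ref{def_phi} form an admissible sequence. This rests on two identities from \cite{Kuz}, which we now prove.

\begin{lemma}\label{lem_exact}
Let $N=4L+1$. For $|m|\le L$, the entry $u_m(k)$ is positive if $|k|\le L-m$ and zero otherwise. Moreover,
\begin{align*}
\F\ve u_m&=N^{-1/2}S(2L+2m)\,\ve u_{-m}, && 0\le m\le L,\\
\ii\F\ve v_m&=N^{-1/2}S(2L+2m+1)\,\ve v_{-m-1}, && 0\le m<L.
\end{align*}
\end{lemma}

\begin{proof}
The first claim holds because $S(k)>0$ for $0\le k<N$ and $S(k)=0$ for $k\ge N$. For $0\le k\le4L$ we have $S(k)S(4L-k)=S(4L)=\prod_{j=1}^{N-1}|1-e^{2\pi\ii j/N}|=N$. Hence, for $|k|\le L-m$,
\[
u_m(k)=N\frac{S(2L-k)S(2L+k)}{S(L-m-k)S(L-m+k)}
=N\prod_{j=L-m+1}^{2L}\Big(2\cos\frac{2\pi k}N-2\cos\frac{2\pi j}N\Big).
\]
For the other $k\in I_N$, both $u_m(k)$ and the last product vanish. So $\ve u_m$ is a trigonometric polynomial of degree $L+m$ with top coefficient $N$.

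We treat the two identities together. Let $\sigma\in\{0,1\}$, $0\le m\le L-\sigma$ and $D=L+m+\sigma$, and put
\[
a(k)=\big(2\sin(2\pi k/N)\big)^\sigma u_m(k),\qquad b(k)=\big(2\sin(2\pi k/N)\big)^\sigma u_{-m-\sigma}(k).
\]
We must show that $\ve c:=\ii^\sigma\F\ve a-N^{-1/2}S(2D-\sigma)\ve b$ is zero. The vector $\ve a$ has degree $D$ and top coefficient $(-\ii)^\sigma N$. By (F2), $\ii^\sigma\F\ve a$ vanishes for $|k|>D$ and equals $N^{3/2}$ at $k=D$. The vector $\ve b$ also vanishes for $|k|>D$, and
\[
b(D)=\big(2\sin(2\pi D/N)\big)^\sigma S(4L)S(4L-2D)=N^2/S(2D-\sigma).
\]
Since $c(-k)=(-1)^\sigma c(k)$, we conclude that $c(k)=0$ for $D\le|k|\le2L$, and also for $k=0$ if $\sigma=1$. This gives $2(L-m)+2-\sigma$ zeros. On the other hand, $\ve b$ has degree $L-m$, and $\F\ve a$ has degree at most $L-m$ by \eqref{def_F}. A nonzero trigonometric polynomial of degree at most $L-m$ has at most $2(L-m)$ zeros in $I_N$. Hence $\ve c=\ve 0$.
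\end{proof}

\noindent{\bf Proof of Theorem \ref{thm_main}:}
Arrange the four families as $\ve w_0,\ve x_0,\ve y_0,\ve z_0,\ve w_1,\dots,\ve w_L$, and call this sequence $\ve a_0,\dots,\ve a_{N-1}$. By Lemma \ref{lem_exact},
\begin{align*}
\ve w_m&=\ve u_m+\F\ve u_m, & \ve x_m&=\ve v_m+\ii\F\ve v_m,\\
\ve y_m&=-(\ve u_{m+1}+\ii^2\F\ve u_{m+1}), & \ve z_m&=-(\ve v_m+\ii^3\F\ve v_m),
\end{align*}
so $\F\ve a_n=(-\ii)^n\ve a_n$ by (F1). In the formula for $\ve a_n$ in Definition \ref{def_phi}, both summands vanish for $|k|>L+\lceil n/4\rceil=d_n$. At $k=d_n$ the second summand is positive, and the first is zero (or positive, if $n=0$). Thus $\{\ve a_n\}$ is admissible.

The four families are mutually orthogonal, so orthonormalizing them separately or together gives the same result. Hence $\bphi_n=\ve q_n$, and both parts follow from Theorem \ref{thm_general}. For the uniform bound, note that each entry of a vector is bounded in modulus by its norm, and that $\epsilon^{-1/2}=O(N^{1/4})$.
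\qed

\appendix
\section{Appendix: the case of even $N$}

Theorem \ref{thm_general} holds for even $N\ge4$ after two changes in the definitions. First, $n$ runs over $\{0,1,\dots,N-2\}\cup\{N\}$; the last vector corresponds to $\ve T_{N-1}$ in Remark \ref{rem_KK}. Then $d_n<N/2$ for $n\le N-3$, while $d_{N-2}=d_N=N/2$. Second, the exponent of the cosine in \eqref{def_g} becomes
\[
r_n:=4d_n-(N+n-2)\in\{1,2,3,4\}\quad\text{for }n\le N-3,\qquad r_{N-2}:=2,\qquad r_N:=0.
\]
The proofs of parts (i) and (iii), including Lemmas \ref{lem_gauss} and \ref{lem_poisson}, are unchanged. We check part (ii).

If $n\le N-3$, the product in \eqref{def_g} has $N/2-1-d_n$ factors, so the count \eqref{degree} becomes $n+r_n+(N-2-2d_n)=2d_n$. Since $r_n\ge1$, the vector $\ve g_n$ also vanishes at the additional index $k=N/2$. The rest of the argument is the same.

If $n\in\{N-2,N\}$, the product is empty and there is no support condition to verify. The vector $\ve g_n$ is real and even, so (F1) applies, and $g_n(N/2)\ge0$. As before, $g_n(k)$ is a combination of even powers of $\zeta$ from $\zeta^{-N}$ to $\zeta^N$. The two extreme coefficients are equal to the same positive multiple of $(-\ii)^n$, and $(\F\ve g_n)(N/2)$ is $\sqrt N$ times their sum. Hence $f_n(N/2)>0$, as required.

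\end{document}
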